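\documentclass[sigconf,nonacm=true,screen=true]{acmart}
\newtheorem{observation}{Observation}
\newcommand{\Bd}{\mathcal{B}}

\begin{document}

\title{Parallel Planar Subgraph Isomorphism by Vertex Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gianinazzi and Hoefler showed that a connected pattern with $k$ vertices can be detected in a planar graph with $n$ vertices using $O((3k)^{3k+1}n\log n)$ work and $O(k\log^2 n)$ depth. We give an elementary proof of their theorem. Our algorithm colors the graph at random and repeatedly eliminates vertices that have few options, letting each of them guess. It needs no clustering, embedding, tree decomposition, or dynamic program. The proof rests on Euler's formula, prefix sums, and one sort. It also lowers the work to $2^{O(k)}k^k n\log n$, and it extends with the same bounds to every proper minor-closed family.
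\end{abstract}

\maketitle

\section{Introduction}

Searching a large network for a small structure is a basic task in biology, databases, and circuit design. Its abstract form is \emph{subgraph isomorphism}: does a \emph{target graph} $G$ contain a copy of a \emph{pattern graph} $H$? As the problem is NP-complete even for planar targets, one aims for work that is nearly linear in the size of $G$ and accepts an exponential dependency on the size of $H$.

Gianinazzi and Hoefler~\cite{GH} achieved this for planar targets with poly-logarithmic depth. They reduce to graphs of small treewidth and parallelize a dynamic program over a tree decomposition.

We show that a local process suffices. It eliminates the vertices of $G$ while gluing edges together into growing fragments of the pattern. By planarity, half of the remaining vertices see only a constant number of essentially different ways to cover a given pattern edge. These vertices simply guess. Although all $n$ vertices eventually guess, only the $k$ vertices of one copy of the pattern have to guess correctly.

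\subsection{Preliminaries}

All graphs are simple. The target $G$ has $n$ vertices, and the pattern $H$ has $k$ vertices and $h$ edges. An \emph{occurrence} is a subgraph of $G$, not necessarily induced, that is isomorphic to $H$.

\paragraph{Planar Graphs}
Minors and subdivisions of planar graphs are planar. By Euler's formula, a planar graph with $p$ vertices has at most $3p$ edges, and at most $2p$ edges if it is bipartite. We assume $2\le k\le n$ and $h\le 3k$, since otherwise the answer is immediate.

\paragraph{Model of Computation}
As in~\cite{GH}, we measure \emph{work} and \emph{depth} on a CREW PRAM. Sorting $m$ keys takes $O(m\log m)$ work and $O(\log m)$ depth~\cite{Cole}. Prefix sums on an array of length $m$ take $O(m)$ work and $O(\log m)$ depth. Within the latter bounds, one can remove flagged entries from the array, or find and broadcast the minimum in every segment of a segmented array~\cite{Blelloch}.

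\paragraph{Randomization}
\emph{With high probability} (w.h.p.) means with probability at least $1-n^{-a}$, for a constant $a$ of our choice. We describe the algorithm with uniform draws from small sets. Using a random word modulo the size of the set instead lowers the probability of each outcome by a factor of at most $2$. Our analysis prescribes the outcome of only $O(k)$ draws, so this loss disappears in the factor $2^{O(k)}$.

\subsection{Related Work}

\paragraph{Tree Decompositions}
Building on Baker's layering~\cite{Baker}, Eppstein~\cite{Eppstein} solves planar subgraph isomorphism sequentially in $k^{O(k)}n$ time, which Dorn~\cite{Dorn} improves to $2^{O(k)}n$. The parallel algorithm of~\cite{GH} follows Eppstein's plan. It obtains tree decompositions from exponential start time clustering~\cite{MPVX}, a parallel planar embedding algorithm, and the linear bound on treewidth in terms of diameter. It then splits each decomposition into paths by tree contraction and adds shortcuts to a graph of dynamic programming states. We use none of these components.

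\paragraph{Sparse Graph Classes}
Fixed patterns can be found in linear time in every class of bounded expansion~\cite{NO}. For these classes, Pilipczuk, Siebertz, and Toru\'nczyk~\cite{PST} give circuits of logarithmic depth for every fixed pattern, with a size bound of the form $f(k)n^{O(1)}$.

\paragraph{Coloring and Contraction}
The closest ancestor of our algorithm is due to Alon, Yuster, and Zwick~\cite{AYZ} (see also Yuster~\cite{Yuster}). To find a \emph{cycle} in a minor-closed family sequentially, they color the target with the vertices of the cycle, guess one of few edges at each vertex, and contract. We take the coloring and the idea of guessing from them. Czumaj and Sohler~\cite{CS} contract colored copies of a general pattern into hyperedges in order to analyze a property tester. Our pieces resemble their hyperedges, and are the classical \emph{bridges} of a vertex set.

\paragraph{Parallel Graph Reduction}
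Removing low-degree vertices in logarithmically many rounds is a standard parallel technique~\cite{Hagerup}. The idea of looking for duplicates only among nearby entries of an adjacency list is due to Bodlaender and Hagerup~\cite{BH}. Our counts of distinct boundaries are standard in kernelization~\cite{Gajarsky}. We prove the versions that we need.

\subsection{Our Contributions}

\begin{table}
\caption{Deciding subgraph isomorphism in planar graphs. The last two algorithms are Monte Carlo.}
\label{tab:bounds}
\small
\begin{tabular}{lcc}
\toprule
 & Work & Depth\\
\midrule
Eppstein~\cite{Eppstein} & $k^{O(k)}n$ & sequential\\
Dorn~\cite{Dorn} & $2^{O(k)}n$ & sequential\\
Gianinazzi, Hoefler~\cite{GH} & $O((3k)^{3k+1}n\log n)$ & $O(k\log^2 n)$\\
\textbf{This Paper} & $2^{O(k)}k^k n\log n$ & $O(k\log^2 n)$\\
\bottomrule
\end{tabular}
\end{table}

Sections~\ref{sec:pieces} and~\ref{sec:parallel} contain a complete proof of the main theorem of Gianinazzi and Hoefler~\cite[Theorem~2.1]{GH}, with an asymptotically smaller dependency on $k$ (Table~\ref{tab:bounds}). We make no attempt to optimize the constant in $2^{O(k)}$, which is large.

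The later sections are not needed for that proof. Section~\ref{sec:ext} obtains the same bounds for disconnected patterns and for all proper minor-closed families. In comparison, \cite{GH} covers apex-minor-free families, with depth $k^{O(k)}\log^3 n$. Section~\ref{sec:conn} applies the algorithm to vertex connectivity. We do not treat two further results of~\cite{GH}, namely the listing algorithm and the refined bound for patterns of small diameter.

\section{From Planar Graphs to Small Pieces}\label{sec:pieces}

In outline, one \emph{run} of the algorithm has two parts:
\begin{enumerate}
\item Every vertex of $G$ guesses which vertex of $H$ it plays.
\item The vertices are eliminated in $O(\log n)$ rounds. Each of them glues together a few fragments of the pattern that meet at it, and discards the others.
\end{enumerate}
We show in this section that a run finds an occurrence, if there is one, with a probability bounded from below in terms of $k$ alone. In Section~\ref{sec:parallel}, we implement a run with work linear in $n$. Independent runs then give the main result.

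\begin{theorem}\label{thm:main}
Whether a connected pattern $H$ occurs in a planar graph $G$ can be decided w.h.p.\ with $2^{O(k)}k^k n\log n$ work and $O(k\log^2 n)$ depth. In particular, the work is $O((3k)^{3k+1}n\log n)$.
\end{theorem}

The bounds hold for all outcomes of the random choices, and every positive answer comes with an occurrence.

\subsection{Pieces}

Fix a coloring $c\colon V(G)\to V(H)$. We maintain a set $F$ of edges of $G$. Initially, $F$ consists of the edges $uv$ for which $c(u)c(v)$ is an edge of $H$, and we call this edge of $H$ the \emph{color} of $uv$. We identify a set of edges with the subgraph it forms. A subgraph is \emph{colorful} if its vertices have distinct colors. A \emph{solution} is a colorful subgraph of $F$ in which every edge of $H$ appears as a color. The coloring maps a solution isomorphically onto $H$, so solutions are occurrences.

Every vertex is either \emph{live} or \emph{dead}, and initially all are live. A \emph{chain} is a sequence of edges of $F$ in which consecutive edges share a dead vertex. Being linked by a chain is an equivalence relation on $F$, and its classes are the \emph{pieces}. The \emph{boundary} of a piece is its set of live vertices. The definition has two immediate consequences:
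\begin{itemize}
\item A dead vertex lies in at most one piece.
\item Unless a piece is a single edge with two live ends, its dead vertices form a connected set that meets all of its edges.
\end{itemize}

A piece is \emph{good} if it is colorful and each of its dead vertices $v$ has degree $\deg_H(c(v))$ in it. Two good pieces are \emph{twins} if they have the same boundary and the same set of edge colors.

\begin{observation}\label{obs:twins}
(a) Two good pieces with the same boundary and a common edge color are twins. (b) A good piece with empty boundary is a solution.
\end{observation}
\begin{proof}
Let $P$ be a good piece with boundary $B$ and an edge of color $e$. As $P$ is colorful, a vertex of $P$ is dead exactly if its color lies outside $c(B)$. At a dead vertex $v$, the $\deg_H(c(v))$ edges of $P$ have distinct colors, so every edge of $H$ at $c(v)$ is among these colors. Hence, the edge colors of $P$ are exactly the edges of $H$ that can be reached from $e$ by moving between edges that share a vertex outside $c(B)$. This set depends only on $B$ and $e$, which gives (a). If $B$ is empty, it is all of $E(H)$ because $H$ is connected, which gives (b).
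\end{proof}

\subsection{Eliminating Vertices}

For a live vertex $v$, let $\Bd(v)$ be the set of \emph{distinct} boundaries of the pieces that contain $v$. Put $\Delta=25$, and call $v$ \emph{light} if $|\Bd(v)|\le\Delta$. A light vertex may still lie in many pieces. To break ties, we number the edges of $G$ and order the pieces by their smallest edge.

\medskip
\noindent\textbf{Eliminate a Light Vertex $v$.}
\begin{enumerate}
\item For every edge $e$ of $H$ at $c(v)$, draw $B_e\in\Bd(v)$ independently and uniformly. Mark the first piece that has boundary $B_e$ and an edge of color $e$, if there is one. (If $\Bd(v)$ is empty, mark nothing.)
\item Delete from $F$ the unmarked pieces that contain $v$, and declare $v$ dead. This fuses the marked pieces, if there are any, into one new piece.
\item If the new piece is not good, delete it. If it is good and its boundary is empty, \emph{report} it and delete it.
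\end{enumerate}

\noindent\textbf{One Run.}
\begin{enumerate}
\item Choose all colors $c(v)$ independently and uniformly.
\item Perform $\lfloor\log_2 n\rfloor+1$ \emph{rounds}. A round consists of one \emph{step} for each $x\in V(H)$ in turn, and this step eliminates all light vertices of color $x$.
\end{enumerate}
\medskip

By construction, between eliminations \emph{every piece is good and has a nonempty boundary}. By Observation~\ref{obs:twins}(b), whatever is reported is an occurrence.

Since pieces are colorful, two vertices of the same color never share a piece. So the eliminations within a step act on disjoint sets of pieces. We may therefore execute them in parallel and analyze them one at a time. We will use the following property twice:
\begin{itemize}
\item[$(\ast)$] Eliminating $v$ removes the pieces whose boundary contains $v$ and leaves all others unchanged. It creates at most one piece, whose boundary lies in the union of the removed boundaries.
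\end{itemize}

\subsection{All Vertices Are Eliminated}

Planarity enters through the next lemma. Let $L$ be the current set of live vertices.

\begin{lemma}\label{lem:sparse}
$\sum_{v\in L}|\Bd(v)|\le 13|L|$.
\end{lemma}
\begin{proof}
The sum is the total size of the distinct boundaries. For each of them, choose one piece and contract its dead vertices into a single node. If it has no dead vertex, create the node by subdividing its only edge. This yields a planar bipartite graph between $L$ and the new nodes, in which each node is adjacent to exactly its boundary.

Boundaries of size one contribute at most $|L|$. Boundaries of size two are the edges of a simple planar graph on $L$, so they contribute at most $6|L|$. If there are $b$ larger boundaries, of total size $m$, then $3b\le m\le 2(|L|+b)$. Hence $b\le 2|L|$ and $m\le 6|L|$.
\end{proof}

\begin{lemma}\label{lem:halve}
At most $n/2^i$ vertices are live after round $i$. In particular, a run eliminates every vertex.
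\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sparse}, at most half of the live vertices lie in $26$ or more distinct boundaries. So at least half are light when a round begins. By $(\ast)$, an elimination adds at most one element to a set $\Bd(u)$, and only if it also removes one. Thus, these vertices stay light until the step for their color eliminates them.
\end{proof}

\subsection{Some Occurrence Survives}

\begin{lemma}\label{lem:survive}
If $H$ occurs in $G$, then a run reports an occurrence with probability at least $k^{-k}\Delta^{-2h}$.
\end{lemma}
\begin{proof}
The coloring turns a fixed occurrence into a solution with probability at least $k^{-k}$. As the degrees of $H$ sum to $2h$, it suffices to prove the following claim. If, at some moment between eliminations, $F$ contains a solution $S$ whose set of live vertices is $X$, then the rest of the run makes a report with probability at least
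\[
\prod_{u\in X}\Delta^{-\deg_H(c(u))}.
\]
We use induction on $|L|$. A dead vertex $u$ of $S$ has degree $\deg_H(c(u))$ both in $S$ and in $F$. So no chain leaves $S$, which means that \emph{$S$ is a union of pieces}. In particular, $X$ is not empty. By Lemma~\ref{lem:halve}, there is a next vertex $v$ to be eliminated. If $v\notin X$, then the pieces of $S$ are untouched, and the claim follows by induction.

Let $v\in X$. For each edge $e$ of $H$ at $c(v)$, let $P_e$ be the piece of $S$ that has an edge of color $e$. These are exactly the pieces of $S$ that contain $v$, possibly with repetitions. With probability at least $\Delta^{-\deg_H(c(v))}$, every $B_e$ is drawn to be the boundary of $P_e$. Suppose that this happens. By Observation~\ref{obs:twins}(a), the piece marked for $e$ is then the first twin of $P_e$, which may be $P_e$ itself.

Replacing a piece of a solution by a twin gives a solution with the same live vertices. Indeed, the dead vertices that leave lie in no other piece, those that enter have the same colors, and the boundary and the edge colors do not change. So replace each piece of $S$ that contains $v$ by its first twin. We obtain a solution $S'$ whose pieces at $v$ are exactly the marked ones.

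The fused piece lies in $S'$ and contains all edges of $S'$ at $v$, so it is good. Either it is reported, or $S'$ remains in $F$ with live vertices $X\setminus\{v\}$ and the claim follows by induction.
\end{proof}

\section{Parallel Algorithm}\label{sec:parallel}

We store every piece explicitly, in $O(k)$ words. Each live vertex has a \emph{list} with one entry for every stored piece that contains it. Pieces and their entries point to each other. If $N$ pieces are stored, the lists are the segments of one array of length at most $kN$. We ignore vertices with empty lists, since eliminating them changes no piece.

By sorting the edge endpoints once, we build this structure for all edges of $G$. A run copies it and filters out the edges outside $F$.

\subsection{Executing a Step}

\begin{lemma}\label{lem:step}
A step on $N$ stored pieces takes $k^{O(1)}(N+1)$ work and $O(\log n)$ depth, and it does not increase $N$.
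\end{lemma}
\begin{proof}
By examining all pairs of stored vertices and edges of the pieces involved, we can compare two pieces, or fuse and test up to $k$ pieces, with $k^{O(1)}$ work and $O(\log k)$ depth.

Process all lists of the current color in parallel. Repeat $\Delta+1$ times: broadcast the leftmost unflagged entry of the list, and flag all entries with the same boundary. This determines the light vertices $v$ and their sets $\Bd(v)$. Next, draw the boundaries $B_e$. For all $e$ in parallel, find the marked pieces by a segmented minimum. Then fuse and test them.

Every boundary vertex of a fused piece was in a marked piece, so the fused piece can take over an existing entry in the list of that vertex. Finally, compact the array and update the pointers. The writes are exclusive because no piece contains two vertices of the current color.
\end{proof}

At this point, a run takes $k^{O(1)}n\log n$ work, which proves Theorem~\ref{thm:main} up to a factor $\log n$ in the work. The factor arises because many twins can remain when few vertices are live.

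\subsection{Pruning Twins}

It suffices to store the first piece of every class of twins. Sorting the pieces to find all twins would again cost a factor $\log n$, so we compare only nearby entries, as in~\cite{BH}.

\medskip
\noindent\textbf{Prune (after every round).}
\begin{enumerate}
\item Cut each list into \emph{blocks} of $2\Delta hk$ entries, where the last block may be shorter.
\item Stop storing each piece that shares a block with a twin that precedes it in the order of pieces.
\end{enumerate}
\medskip

To do so, every entry inspects its block, every piece inspects its entries, and the array is compacted. This is within the bounds for a step. Pruning concerns only the data structure: the set $F$ and its pieces remain as defined in Section~\ref{sec:pieces}.

\begin{lemma}\label{lem:run}
With pruning, a run is executed correctly with $k^{O(1)}n$ work and $O(k\log^2 n)$ depth.
\end{lemma}
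\begin{proof}
By $(\ast)$, twins are removed from the set of pieces at the same moment. So a pruned piece is never the first of its class. Hence, the first piece of every class is always stored, and the stored pieces determine the sets $\Bd(v)$. By Observation~\ref{obs:twins}(a), only first pieces are marked. This shows correctness. There are $O(k\log n)$ steps and prunings, which gives the depth.

For the work, fix all random choices. Let $N_i$ be the number of stored pieces after round $i$ and its pruning, with $N_0\le 3n$. Consider the boundaries present after round $i$. Let the \emph{owner} of each be the vertex in it that will be eliminated first, which exists by Lemma~\ref{lem:halve}. By $(\ast)$, the boundary is still present when its owner is eliminated, and the owner is light at that time. So a vertex owns at most $\Delta$ boundaries. By Observation~\ref{obs:twins}(a), each boundary belongs to at most $h$ classes of twins.

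Charge each piece that survives the pruning to its block in the list of the owner of its boundary. No two survivors in a block are twins, so a block is charged at most $\Delta h$ times. There are at most $kN_{i-1}/(2\Delta hk)$ full blocks and, by Lemma~\ref{lem:halve}, at most $n/2^i$ shorter ones. Therefore,
\[
N_i\le \frac{N_{i-1}}{2}+\frac{\Delta hn}{2^i}.
\]
Summing over $i\ge1$ gives $\sum_{i\ge 0}N_i\le 2N_0+2\Delta hn=O(kn)$. By Lemma~\ref{lem:step}, round $i$ takes $k^{O(1)}(N_{i-1}+1)$ work, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After the initial sort, execute
\[
r=\lceil a\,k^k\Delta^{2h}\ln n\rceil
\]
independent runs in parallel, and accept if one of them reports. Every report is an occurrence. If $H$ occurs in $G$, then by Lemma~\ref{lem:survive} all runs fail with probability at most $(1-k^{-k}\Delta^{-2h})^r\le n^{-a}$.

As $h\le 3k$, Lemma~\ref{lem:run} bounds the work by $2^{O(k)}k^kn\log n$. Starting the runs and combining their answers adds depth $O(\log r)=O(k\log n)$ to the depth $O(k\log^2 n)$ of a run. Finally, $C^kk^k=O((3k)^{3k+1})$ for every constant $C$.
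\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{Minor-Closed Families}

A minor-closed family is \emph{proper} if it does not contain all graphs. By a theorem of Mader~\cite{Mader}, for each such family there is an integer $\delta$ such that every member with $p$ vertices has at most $\delta p$ edges.

\begin{theorem}\label{thm:minor}
Theorem~\ref{thm:main} holds for targets from any fixed proper minor-closed family.
\end{theorem}
\begin{proof}
The bounds $h\le 3k$ and $N_0\le 3n$ become $h\le\delta k$ and $N_0\le\delta n$. It remains to prove Lemma~\ref{lem:sparse} with some integer constant $\gamma$ in place of $13$, since we can then set $\Delta=2\gamma$.

Choose one piece for each of the $b$ distinct boundaries. Build a graph $J$ on $L$ by going through these boundaries. If one contains a pair of vertices that are not yet adjacent in $J$, join one such pair. Its piece connects the pair by a path with dead inner vertices, so $J$ is a minor of $G$. Thus, at most $\delta|L|$ boundaries add an edge, and the others are distinct nonempty cliques of $J$. We can dismantle $J$ by repeatedly removing a vertex of degree at most $2\delta$, so it has at most $4^\delta|L|$ nonempty cliques. Hence $b\le(\delta+4^\delta)|L|$.

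Now contract the dead vertices of each chosen piece into one node. The resulting minor has at most $\delta(|L|+b)$ edges. Pieces without dead vertices have boundaries of size two. So the total size of the boundaries is at most $2b+\delta(|L|+b)=O(|L|)$.
\end{proof}

\subsection{Disconnected Patterns}

\begin{corollary}
Theorem~\ref{thm:minor} also holds for disconnected patterns.
\end{corollary}
\begin{proof}
Form $G^+$ and $H^+$ by adding to each graph one vertex adjacent to all others. Then $H^+$ is connected, and if $G$ has no $K_t$ minor, $G^+$ has no $K_{t+1}$ minor. An occurrence of $H$ in $G$ extends to one of $H^+$ in $G^+$. Conversely, take an occurrence of $H^+$ in $G^+$ and restrict it to $H$. If it maps some vertex of $H$ to the new vertex of $G^+$, use the image of the new vertex of $H^+$ instead. This gives an occurrence of $H$ in $G$.
\end{proof}

\section{Planar Vertex Connectivity}\label{sec:conn}

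Small separators of a plane graph correspond to short separating cycles through its vertices and faces. Eppstein~\cite{Eppstein} attributes this idea to Nishizeki, and~\cite{GH} implements it by extending both the cover and the dynamic program. We express the separation in the pattern instead, in the spirit of the embedded patterns of Eppstein and Reed~\cite{ER}.

For this, let the vertices of the target and the pattern carry labels that an occurrence must preserve. Theorem~\ref{thm:main} still holds: at the start of a run, remove from $F$ all edges at vertices $v$ whose label differs from that of $c(v)$. We take as given the embedding and the test for $2$-connectivity, which~\cite{GH} obtains from earlier work.

\begin{theorem}
The vertex connectivity of an embedded $2$-connected planar graph $G$ can be computed w.h.p.\ with $O(n\log n)$ work and $O(\log^2 n)$ depth.
\end{theorem}
\begin{proof}
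Let $n\ge5$, so that a minimum separator has between $2$ and $5$ vertices. Let $T$ be the barycentric subdivision of $G$. Its nodes are the vertices, edges, and faces of $G$, labeled by their kind, and two nodes are adjacent if they are incident. It is planar, and pointer jumping along the faces constructs it within our bounds. The neighbors in $T$ of a vertex $v$ induce a cycle, which lists the edges and faces around $v$. A \emph{$j$-witness} is a labeled graph that is the union of:
\begin{itemize}
\item a cycle $C=v_1f_1\dots v_jf_j$ of alternating vertex and face nodes;
\item a path $Q$ of at most $2j+1$ nodes, each joined to $v_1$, that contains $f_1$, avoids $f_j$, and has edge nodes at both ends;
\item two vertex nodes $u,w$ outside $C$, one joined to each end of $Q$.
\end{itemize}
If $T$ contains a $j$-witness, then $C$ is a closed curve that meets $G$ only in $v_1,\dots,v_j$. The path $Q$ shows that the edges $v_1u$ and $v_1w$ leave $v_1$ on different sides of $C$. So these $j$ vertices separate $u$ from $w$.

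Conversely, let $Y$ be a minimum separator, let $j=|Y|$, and let $A$ be a component of $G-Y$. The vertex--face edges of $T$ cut the plane into regions, one for each edge of $G$. Call a region red if its edge has an end in $A$, and blue otherwise. The edges between red and blue regions form a graph with even degrees, which splits into cycles. These cycles meet $G$ only in $Y$. A curve from a vertex in $A$ to a vertex outside $A\cup Y$ changes color an odd number of times, so one of the cycles, $C$, has these two vertices on different sides.

By minimality, $C$ passes through all of $Y$, and its vertex $v_1$ has a neighbor in every component of $G-Y$, and thus on both sides of $C$. Walk around $v_1$ from $f_1$ in both directions, up to the first edge whose other end is not in $Y$. Both walks stop before $f_j$, and together they visit at most $j+1$ edges. They form the path $Q$ of a $j$-witness.

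So the connectivity is the least $j\in\{2,3,4\}$ for which $T$ contains a $j$-witness, and it is $5$ if there is none. These witnesses form a fixed finite set of connected patterns, and we apply Theorem~\ref{thm:main} to each.
\end{proof}

\section{Conclusion and Future Work}

Parallel planar subgraph isomorphism needs only the fact that minors of the target are sparse. This fact supplies many vertices that can afford to guess, and exchanging twins shows that $k$ of them guessing correctly is enough.

The factor $k^k$ in the work comes entirely from the initial coloring. Yuster~\cite{Yuster} removes the corresponding factor for cycles in the sequential setting. It would be interesting to do so for all patterns, and to reach $2^{O(k)}n\log n$ work at the same depth.

\begin{thebibliography}{99}

\bibitem{AYZ} N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{J. ACM} 42(4), 1995.

\bibitem{Baker} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM} 41(1), 1994.

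\bibitem{Blelloch} G.~E. Blelloch. Prefix sums and their applications. In J.~H. Reif, editor, \emph{Synthesis of Parallel Algorithms}. Morgan Kaufmann, 1993.

\bibitem{BH} H.~L. Bodlaender and T.~Hagerup. Parallel algorithms with optimal speedup for bounded treewidth. \emph{SIAM J. Comput.} 27(6), 1998.

\bibitem{Cole} R.~Cole. Parallel merge sort. \emph{SIAM J. Comput.} 17(4), 1988.

\bibitem{CS} A.~Czumaj and C.~Sohler. A characterization of graph properties testable for general planar graphs with one-sided error (it's all about forbidden subgraphs). In \emph{FOCS}, 2019. arXiv:1909.10647.

\bibitem{Dorn} F.~Dorn. Planar subgraph isomorphism revisited. In \emph{STACS}, 2010. arXiv:0909.4692.

\bibitem{Eppstein} D.~Eppstein. Subgraph isomorphism in planar graphs and related problems. \emph{J. Graph Algorithms Appl.} 3(3), 1999.

\bibitem{ER} D.~Eppstein and B.~Reed. Finding maximal sets of laminar 3-separators in planar graphs in linear time. In \emph{SODA}, 2019. arXiv:1810.07825.

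\bibitem{Gajarsky} J.~Gajarsk\'y, P.~Hlin\v{e}n\'y, J.~Obdr\v{z}\'alek, S.~Ordyniak, F.~Reidl, P.~Rossmanith, F.~S\'anchez Villaamil, and S.~Sikdar. Kernelization using structural parameters on sparse graph classes. \emph{J. Comput. Syst. Sci.} 84, 2017.

\bibitem{GH} L.~Gianinazzi and T.~Hoefler. Parallel planar subgraph isomorphism and vertex connectivity. In \emph{SPAA}, 2020. arXiv:2007.01199.

\bibitem{Hagerup} T.~Hagerup. Optimal parallel algorithms on planar graphs. \emph{Inf. Comput.} 84(1), 1990.

\bibitem{Mader} W.~Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. \emph{Math. Ann.} 174, 1967.

\bibitem{MPVX} G.~L. Miller, R.~Peng, A.~Vladu, and S.~C. Xu. Improved parallel algorithms for spanners and hopsets. In \emph{SPAA}, 2015.

\bibitem{NO} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. Grad and classes with bounded expansion II. Algorithmic aspects. \emph{European J. Combin.} 29(3), 2008.

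\bibitem{PST} M.~Pilipczuk, S.~Siebertz, and S.~Toru\'nczyk. Parameterized circuit complexity of model-checking on sparse structures. In \emph{LICS}, 2018. arXiv:1805.03488.

\bibitem{Yuster} R.~Yuster. A $2^{O(k)}n$ algorithm for $k$-cycle in minor-closed graph families. arXiv:2008.03131, 2020.

\end{thebibliography}

\end{document}
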